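\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathbb X}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\br}{\mathbf r}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Borel summation for the Sasa--Satsuma equation]
{Borel summation of the Painlev\'e expansion\\ for the Sasa--Satsuma equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang and Lenells showed that solitonless solutions of the Sasa--Satsuma equation have an asymptotic expansion in powers of $t^{-1/3}$ in the sector $|x|\le Mt^{1/3}$. We determine the exact growth rate of its coefficients and give a necessary and sufficient condition for the solution to be the Borel sum of the expansion. For nonzero solitonless data with compact support or Gaussian decay, the expansion always diverges, at a rate set by the nearest scattering resonance. Nevertheless, a Borel--Laplace integral formed from it equals the solution at every point of the half-plane $t>0$. Eigenvalues contribute an explicit finite-rank term. For exponentially decaying solitonless data, truncation leaves an exponentially small error in a cone $x\le ct$.
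\end{abstract}

\maketitle

\section{Introduction}
This paper is about the large-time expansion of solutions of the Sasa--Satsuma equation \cite{SS}
\begin{equation}\label{ss}
u_t-u_{xxx}-6|u|^2u_x-3u(|u|^2)_x=0.
\end{equation}
Huang and Lenells \cite{HL} proved that, for solitonless data in the Schwartz class $\mathcal S(\R)$ and any fixed $N$ and $M$,
\begin{equation}\label{HL}
u(x,t)=\sum_{j=1}^N\frac{u_j(y)}{t^{j/3}}+O\big(t^{-\frac{N+1}3}\big),\qquad y=\frac{x}{(3t)^{1/3}},\quad |x|\le Mt^{1/3},
\end{equation}
where $u_1$ is given by a modified Painlev\'e II transcendent. Our main result turns \eqref{HL} into an identity. If the data are solitonless and have compact support or Gaussian decay, then
\begin{equation}\label{exact}
u(x,t)=\lim_{\eta\downarrow0}\int_0^\infty\frac{e^{-t\tau}B(y,\tau)}{\Gamma(1+\eta\tau)}\,d\tau,\qquad
B(y,\tau)=\sum_{j=1}^\infty\frac{u_j(y)\,\tau^{j/3-1}}{\Gamma(j/3)},
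\end{equation}
for \emph{all} $x\in\R$ and $t>0$. Here $B$ is continued analytically along $\tau>0$. In a cone $x\le ct$, with $t$ large, one may simply put $\eta=0$.

Summation cannot be avoided. For every nonzero datum of this kind, $u_j$ grows like $\Gamma(j/3)(2d)^{-j}$, where $d$ is the distance from the origin to the nearest resonance. This is a nonlinear effect, because the corresponding series for $u_t=u_{xxx}$ converges for large $t$. We obtain the growth rate for all data covered by \cite{HL}, and we characterize the data for which $u$ is the Borel sum of its expansion. Real data give the same results for the focusing mKdV equation.

Painlev\'e asymptotics for mKdV were established by Deift and Zhou \cite{DZ}. Expansions to all orders are due to Deift and Zhou \cite{DZ2} in the oscillatory region, and to Charlier and Lenells \cite{CL} and Huang and Zhang \cite{HZ} in the Painlev\'e sector. For \eqref{ss}, the oscillatory region is treated in \cite{LGX,LG}, and Xun and Fan \cite{XF} obtained the leading Painlev\'e term in the presence of finitely many simple eigenvalues. The remainders in these works are of power type, with no control of their dependence on the order of the expansion. We know of no earlier result on the convergence or summability of \eqref{HL}. Borel summability has been studied for other expansions of solutions of PDEs: see Lutz, Miyake and Sch\"afke \cite{LMS} for a necessary and sufficient condition for the heat equation at small times, and Costin and Tanveer \cite{CT} for nonlinear equations at small times or large $x$.

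Our starting point is the Marchenko equation, which Ablowitz and Segur \cite{AS} used with an Airy kernel to linearize Painlev\'e II; its formulation by Hankel operators follows P\"oppe \cite{P}. On a half-line, it expresses $u$ as a locally biholomorphic function of a solution of the linear equation. Growth and summability can therefore be transferred in both directions between \eqref{HL} and an explicit series of Airy functions. The summability theory we use is classical \cite{B}, and the factor $1/\Gamma(1+\eta\tau)$ is a device of Mittag-Leffler and M.~Riesz \cite{R}.

Section \ref{main} states three theorems, which are proved in Sections \ref{pf1}, \ref{pf2} and \ref{pf3}. Section \ref{march} sets up the Marchenko equation. Appendix \ref{appA} concerns formal series, and Appendix \ref{appB} contains two estimates for Airy integrals.

\section{Main results}\label{main}
Write $\theta=kx-4k^3t$, $x_+=\max(x,0)$, and $g^*(k)=g(\bar k)^\dagger$. Given $r\in\mathcal S(\R)$, put $\br(k)=(r(k),\overline{r(-\bar k)})^T$; in the notation of \cite{HL}, $r=\overline{\rho_1}$. By \cite[Theorem 1]{HL}, the $3\times3$ Riemann--Hilbert (RH) problem
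\begin{equation}\label{RH}
m_+=m_-\begin{pmatrix}I&\br e^{-2i\theta}\\ \br^*e^{2i\theta}&1+\br^*\br\end{pmatrix}\ \text{ on }\R,\qquad m=I+O(k^{-1}),
\end{equation}
has a unique solution, and $u=2i\lim_{k\to\infty}(km)_{13}$ is a smooth rapidly decaying solution of \eqref{ss}. By \cite[Theorem 2]{HL}, it satisfies \eqref{HL}. We denote the formal series by $\hat u=\sum_{j\ge1}u_j(y)t^{-j/3}$. It depends only on the Taylor series of $r$ at $0$, see \eqref{uj}. Let $d\in[0,\infty]$ be the radius of convergence of that Taylor series.

\begin{theorem}[Coefficients and remainders]\label{th1}
Let $r\in\mathcal S(\R)$.
\begin{enumerate}[$(a)$]
\item For every compact interval $J$ of positive length,
\begin{equation}\label{growth}
\limsup_{j\to\infty}\bigg(\frac{\sup_J|u_j|}{\Gamma(j/3)}\bigg)^{1/j}=\frac1{2d}.
\end{equation}
\item Suppose $r$ extends to a bounded holomorphic function in a strip around $\R$. Then there are $c,C>0$ such that, whenever $1\le N\le ct$ and $x\le ct$,
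\begin{equation}\label{rem}
\bigg|u(x,t)-\sum_{j=1}^N\frac{u_j(y)}{t^{j/3}}\bigg|\le C^{N+1}\bigg(\Big(\frac{x_+}t\Big)^{1/2}+\Big(\frac Nt\Big)^{1/3}\bigg)^{N+1}.
\end{equation}
In particular, for small $c_1>0$ and large $t$, the choice $N=\lfloor c_1t\rfloor$ gives an error of at most $e^{-c_1t}$ for all $x\le c_1t$.
\end{enumerate}
\end{theorem}
\begin{proof}See Section \ref{pf1}.\end{proof}

A series $\hat g=\sum_{j\ge0}g_jt^{-j/3}$ with coefficients in a Banach space is \emph{Borel summable} if its Borel transform $B(\tau)=\sum_{j\ge1}g_j\tau^{j/3-1}/\Gamma(j/3)$ converges for small $\tau\neq0$ and continues holomorphically to a sector $|\arg\tau|<\delta$, with at most exponential growth at infinity. Its \emph{Borel sum} is $g_0+\int_0^\infty e^{-t\tau}B(\tau)d\tau$, for large $t$. More generally, we write
\begin{equation}\label{Sdef}
\mathsf S\hat g(t)=g_0+\lim_{\eta\downarrow0}\int_0^\infty\frac{e^{-t\tau}B(\tau)}{\Gamma(1+\eta\tau)}\,d\tau
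\end{equation}
whenever the limit exists. For $M\ge0$, let $\X_M$ be the space of continuous scalar or vector functions on $(-\infty,M]$ with finite norm $\|g\|=\sup\langle y\rangle^2|g(y)|$, where $\langle y\rangle^2=1+y^2$. We shall see that $u_j\in\X_M$.

\begin{theorem}[Borel summation]\label{th2}
For $r\in\mathcal S(\R)$, the following are equivalent.
\begin{enumerate}[$(i)$]
\item For some $M\ge0$, the series $\hat u$ is Borel summable in $\X_M$, and its Borel sum is $u(y(3t)^{1/3},t)$ for all large $t$.
\item For some $\delta,t_1>0$, the function $r$ extends holomorphically to
\[
\{|k|<\delta\}\cup\{0<\arg k<\tfrac\pi6+\delta\}\cup\{\tfrac{5\pi}6-\delta<\arg k<\pi\},
\]
continuously up to $\R$, and $|r(k)|\le Ce^{8t_1|k|^3}$ there.
\end{enumerate}
In this case $(i)$ holds for every $M\ge0$, and:
\begin{enumerate}[$(a)$]
\item The identity \eqref{exact} holds for all $x\in\R$ and $t>t_1$.
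\item There is a $c>0$ such that, for $t\ge1/c$ and $x\le ct$, we have $u(x,t)=\int_0^\infty e^{-t\tau}B(y,\tau)d\tau$, with absolute convergence.
\item If $d<\infty$, then for every $M>0$,
\[
\limsup_{t\to\infty}\frac1t\log\sup_{|y|\le M}\bigg|u(x,t)-\sum_{1\le j\le24d^3t}\frac{u_j(y)}{t^{j/3}}\bigg|=-8d^3.
\]
\end{enumerate}
\end{theorem}
\begin{proof}See Section \ref{pf2}.\end{proof}

We turn to the initial value problem. Given $u_0\in\mathcal S(\R)$, let $\Lambda=\operatorname{diag}(1,1,-1)$ and $\mathsf U=\left(\begin{smallmatrix}0&q\\-q^\dagger&0\end{smallmatrix}\right)$ with $q=(u_0,\bar u_0)^T$. As in \cite{HL}, the scattering matrix is $s(k)=\phi(-\infty,k)$, where
\begin{equation}\label{sdef}
\phi_x=e^{ikx\Lambda}\mathsf Ue^{-ikx\Lambda}\phi,\qquad\phi(+\infty,k)=I,
\end{equation}
and $r=s_{13}/s_{33}$. The datum is \emph{solitonless} if $s_{33}\ne0$ for $\im k\ge0$. Zeros in the lower half-plane are called resonances.

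\begin{theorem}[Initial value problem]\label{th3}
Let $u_0\in\mathcal S(\R)$ be nonzero and satisfy $|u_0(x)|\le Ce^{-\mu|x|^{3/2}}$ for some $\mu>0$. Let $u$ be a smooth rapidly decaying solution of \eqref{ss} for $t\ge0$ with initial datum $u_0$. Then $s$ is entire. Assume $s_{33}(0)\ne0$, let $\hat u$ be the series associated with the Taylor series of $r=s_{13}/s_{33}$, and put $t_1=8/\mu^2$.
\begin{enumerate}[$(a)$]
\item The function $s_{33}$ has zeros, and \eqref{growth} holds with $d=\min\{|k|:s_{33}(k)=0\}$. In particular, $\hat u$ diverges.
\item The series $\hat u$ is Borel summable in $\X_M$ if and only if $s_{33}$ has no zero on the rays $\arg k=\pi/6$ and $\arg k=5\pi/6$.
\item Suppose this is so. Let $k_1,\dots,k_L$ be the zeros with $\pi/6<\arg k<5\pi/6$, and let $n$ be their total multiplicity. If $n=0$, then conclusions $(a)$--$(c)$ of Theorem \ref{th2} hold. If $n\ge1$, then for all $x\in\R$ and $t>t_1$,
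\begin{equation}\label{trans}
u=\mathsf S\hat u+\mathcal U\mathcal E(I+\mathcal G\mathcal E)^{-1}\mathcal V.
\end{equation}
Here $\mathcal E$ is a $3n\times3n$ matrix whose entries are polynomials in $(x,t)$ times exponentials $e^{-2i\theta(k_l)}$. The entries of $\mathcal U,\mathcal G,\mathcal V$, defined in \eqref{UGV}, are sums \eqref{Sdef} of Borel summable series $\sum_{j\ge0}g_j(y)t^{-j/3}$. For no $t$ does the last term in \eqref{trans} vanish for all $x$.
\end{enumerate}
\end{theorem}
\begin{proof}See Section \ref{pf3}.\end{proof}

\begin{remark}[Solitonless data]\upshape
For solitonless data, $u$ exists and is the solution defined by \eqref{RH}, by \cite[Theorem 3]{HL}. If $u_0$ has compact support or Gaussian decay, then $\mu$ is arbitrary, so \eqref{exact} holds for all $t>0$. If $u_0$ only decays exponentially, then $s$ is bounded and holomorphic in a strip, and $s_{33}$ is bounded away from zero in a thinner strip. Theorem \ref{th1}$(b)$ then applies.
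\end{remark}

\begin{remark}[Scope]\upshape
No summation method can recover $u$ for all $r\in\mathcal S(\R)$, since $\hat u=0$ whenever $r$ vanishes near $0$. We do not find the largest cone in Theorem \ref{th2}$(b)$, and we give no formula for $u$ when $s_{33}$ vanishes at $0$ or on one of the two rays. If some $k_l$ has argument in $[\pi/3,2\pi/3]$, then $\mathcal E$ does not decay, and $\hat u$ need not be the asymptotic series of $u$.
\end{remark}

\section{Marchenko equation}\label{march}
For $g=(g_1,g_2)^T\in\X_M$ and $y\le M$, define a matrix and an operator on $L^2(\R_+;\C^3)$ by
\[
\F[g]=\begin{pmatrix}0&0&-g_2\\0&0&-g_1\\g_1&g_2&0\end{pmatrix},\qquad
(\HH_y[g]h)(\sigma)=\int_0^\infty\F[g](y-\sigma-\sigma')h(\sigma')\,d\sigma'.
\]
Then $\|\HH_y[g]\|\le C\|g\|_{L^1(-\infty,y)}$. We call $g$ \emph{real} if $g_2=\bar g_1$. For real $g$, the operator $\HH_y[g]$ is skew-adjoint, so that
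\begin{equation}\label{res}
\|(I+\HH_y[g])^{-1}\|\le1.
\end{equation}
Whenever $I+\HH_y[g]$ is invertible, set $\Phi(g)(y)=(\mathbb K_{31},\mathbb K_{32})^T$, where
\begin{equation}\label{Phi}
\mathbb K=\F[g](y)-\int_0^\infty\F[g](y-\sigma)\Big((I+\HH_y[g])^{-1}\F[g](y-\cdot)\Big)(\sigma)\,d\sigma.
\end{equation}
Thus $\mathbb K$ is the value at $(0,0)$ of the kernel of $I-(I+\HH_y[g])^{-1}$. The map $\Phi$ preserves reality and commutes with the scalings $g\mapsto\epsilon g(\epsilon\,\cdot)$, $\epsilon>0$.

\begin{lemma}\label{Philemma}
The map $\Phi$ is holomorphic from a neighborhood of the real elements of $\X_M$ into $\X_M$. It is injective on the real elements and biholomorphic near each of them. For real $g$,
\begin{equation}\label{DPhi}
\sup_{y\le M}|(D\Phi(g)h-h)(y)|\le C\big(\|h\|_{L^1(-\infty,M)}+\|h\|_{L^2(-\infty,M)}\big).
\end{equation}
\end{lemma}
\begin{proof}
Let $\mathcal N$ be a bounded set within a small fixed distance of the real elements. By \eqref{res} and the Neumann series, $\|(I+\HH_y[g])^{-1}\|\le2$ on $\mathcal N$. Since $\|g\|_{L^2(-\infty,y)}\le C\langle y\rangle^{-3/2}\|g\|$, holomorphy follows from \eqref{Phi}. For $g,g'\in\mathcal N$ and $h=g-g'$, the resolvent identity gives
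\[
|(\Phi(g)-\Phi(g')-h)(y)|\le C\langle y\rangle^{-3/2}\|h\|_{L^2(-\infty,y)}+C\langle y\rangle^{-3}\|h\|_{L^1(-\infty,y)}.
\]
This proves \eqref{DPhi}. In terms of the equivalent norm $\|h\|_\lambda=\sup\langle y\rangle^2e^{-\lambda\arctan y}|h(y)|$, $\lambda\ge1$, we have
\[
\|h\|_{L^1(-\infty,y)}+\langle y\rangle\|h\|_{L^2(-\infty,y)}\le C\lambda^{-1/2}e^{\lambda\arctan y}\|h\|_\lambda.
\]
For large $\lambda$, the map $\Phi-\mathrm{id}$ therefore has Lipschitz constant at most $1/2$ on $\mathcal N$ in this norm. Hence $\Phi$ is injective on $\mathcal N$, its derivative is invertible, and the inverse function theorem applies.
\end{proof}

Let $\Sigma$ be either $\R$, or $\R$ with a segment $[-R,R]$ replaced by the upper semicircle. Orient $\Sigma$ and its reflection $\bar\Sigma$ from left to right. Suppose $\br$ is smooth and rapidly decaying on $\Sigma$, with its derivatives, and holomorphic near the semicircle. Then
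\begin{equation}\label{fdef}
f(x,t)=-\frac1\pi\int_\Sigma\br(k)e^{-2i\theta}\,dk
\end{equation}
is real, and integration by parts shows that $f(\cdot,t)\in\X_M$.

\begin{lemma}\label{marchlemma}
Let $m=I+O(k^{-1})$ be a $3\times3$ matrix function whose first two columns are holomorphic off $\bar\Sigma$ and whose third column is holomorphic off $\Sigma$, with continuous boundary values. Write $m^L$ for the first two columns above $\bar\Sigma$ and $m^R$ for the third column below $\Sigma$. Suppose that the jumps of these columns, upper minus lower value, are $m^R\br^*e^{2i\theta}$ on $\bar\Sigma$ and $m^L\br e^{-2i\theta}$ on $\Sigma$. Then
\[
2i\lim_{k\to\infty}(km)_{13}=\Phi(f(\cdot,t))_1(x).
\]
\end{lemma}
\begin{proof}
Let $\mathsf a$ and $\mathsf b$ be the first rows of $m^L$ and $m^R$. For $\sigma\ge0$, put
\[
\alpha(\sigma)=-\frac1\pi\int_{\bar\Sigma}\mathsf b\,\br^*e^{2i\theta-2ik\sigma}dk,\qquad
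\beta(\sigma)=-\frac1\pi\int_{\Sigma}\mathsf a\,\br\,e^{-2i\theta+2ik\sigma}dk.
\]
These functions are continuous and square integrable. Represent the columns of $m$ as Cauchy integrals of their jumps, and write the Cauchy kernel as a Laplace integral. This gives $2i\lim(km)_{13}=\beta(0)$ and
\[
\mathsf a(k)=(1,0)-\int_0^\infty\alpha(\sigma)e^{2ik\sigma}d\sigma,\qquad
\mathsf b(k)=\int_0^\infty\beta(\sigma)e^{-2ik\sigma}d\sigma
\]
in the upper and lower half-plane, respectively, and in $L^2$ on $\R$. Substituting back, we find
\begin{align*}
\alpha(\sigma)&=\int_0^\infty\beta(\sigma')f(x-\sigma-\sigma')^\dagger d\sigma',\\
\beta(\sigma)&=f_1(x-\sigma)-\int_0^\infty\alpha(\sigma')f(x-\sigma-\sigma')\,d\sigma'.
\end{align*}
That is, $(I+\HH_x[f])(\alpha_1,\alpha_2,\beta)^T$ is the first column of $\F[f](x-\cdot)$. Hence $\beta(0)=\mathbb K_{31}$.
\end{proof}

The solution of \eqref{RH} satisfies these hypotheses with $\Sigma=\R$. Put $\epsilon=(3t)^{-1/3}$, and write $\br(k)=\int_\R\check\br(\xi)e^{2ik\xi}d\xi$. Then $f(x,t)=\epsilon F(y,\epsilon)$ and $u(x,t)=\epsilon\,\Phi(F(\cdot,\epsilon))_1(y)$, where
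\begin{equation}\label{Fdef}
F(y,\epsilon)=-\frac1{2\pi}\int_\R\br(\epsilon z/2)e^{i(z^3/3-yz)}dz=-\int_\R\check\br(\xi)\Ai(\epsilon\xi-y)\,d\xi.
\end{equation}
The $\X_M$-norm of $\Ai^{(j)}(\eta-\cdot)$ grows at most polynomially in $\eta\in\R$. Taylor's formula therefore shows that $F\sim\sum_{j\ge0}F_j\epsilon^j$ in $\X_M$ as $\epsilon\to0$, with the real coefficients
\begin{equation}\label{Fj}
F_j(y)=-(2i)^{-j}\br_j\Ai^{(j)}(-y),\qquad\br_j=\br^{(j)}(0)/j!.
\end{equation}
By Lemma \ref{Philemma}, the coefficients in \eqref{HL} are obtained by formal composition:
\begin{equation}\label{uj}
\Phi\Big(\sum_{j\ge0}F_j\epsilon^j\Big)=\sum_{j\ge0}Q_j\epsilon^j,\qquad Q_j=3^{(j+1)/3}(u_{j+1},\bar u_{j+1})^T.
\end{equation}

For estimates which are uniform in $y$, we put $z_0=\max(1,y)^{1/2}$ and
\begin{equation}\label{ynorm}
\|g\|_{(y)}=z_0^{-1}|g(y)|+z_0^{-1/2}\|g\|_{L^2(-\infty,y)}+\|\HH_y[g]\|.
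\end{equation}
Lemma \ref{unif} gives $\|F_0\|_{(y)}\le C$. By \eqref{res} and \eqref{Phi},
\begin{equation}\label{ball}
g\mapsto z_0^{-1}\Phi(g)(y)\ \text{ is holomorphic and bounded on }\ \|g-F_0\|_{(y)}<\tfrac12,
\end{equation}
with a bound independent of $y\in\R$.

\section{Proof of Theorem \ref{th1}}\label{pf1}
\subsection{Growth of the coefficients}
Let $M$ be the right endpoint of $J$. Here $M$ may be negative; Section \ref{march} applies unchanged. Put $a_j=\|F_j\|$. By \eqref{Fj} and Lemma \ref{airy},
\begin{equation}\label{Adef}
\limsup_{j\to\infty}a_j^{1/j}j^{-1/3}=A:=(2de^{1/3})^{-1}.
\end{equation}
By \eqref{uj} and Stirling's formula, \eqref{growth} is equivalent to
\[
\limsup_{j\to\infty}\big(\sup\nolimits_J|Q_j|\big)^{1/j}j^{-1/3}=A.
\]
The inequality $\le$ follows from Lemma \ref{stable}.

For the opposite inequality, we may assume $A>0$. Then $b_j=a_j^{1/j}j^{-1/6}$ is unbounded. Call $N$ a \emph{record} if $b_N\ge b_j$ for $1\le j\le N$. If $N$ is the last record not exceeding $j$, then $b_NN^{-1/6}\ge b_jj^{-1/6}$. Thus the upper limit in \eqref{Adef} is attained along records.

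For a large record $N$, define $\kappa>0$ by $a_N\kappa^N=N^{-1/6}$. For $1\le j\le N$,
\[
a_j\kappa^j\le N^{-j/(6N)}(j/N)^{j/6}\le N^{-1/6}\begin{cases}j^{1/6}2^{-(j-1)/6},&j\le N/2,\\ e^{-(N-j)/24},&j>N/2.\end{cases}
\]
Hence $\sum_{j=1}^Na_j\kappa^j\le CN^{-1/6}$, and \eqref{A2} gives
\[
\|Q_N-D\Phi(F_0)F_N\|\le CN^{-1/3}\kappa^{-N}=CN^{-1/6}a_N.
\]
By \eqref{DPhi} and Lemma \ref{airy}, we have $\sup_J|D\Phi(F_0)F_N-F_N|=o(a_N)$ and $\sup_J|F_N|\ge ca_N$. So $\sup_J|Q_N|\ge ca_N/2$ for all large records. This proves $(a)$.

\subsection{The remainder}
By the three lines theorem, $\br$ decays rapidly in a thinner strip. Hence $|\check\br(\xi)|\le Ce^{-c|\xi|}$ and $|\br_j|\le C^{j+1}$. Put $\omega=z_0+N^{1/3}$. Lemma \ref{unif} gives $\|F_j\|_{(y)}\le C^{j+1}\omega^j$ for $j\le N$. Applied at the point $y-\eta$, it also gives
\[
\|\Ai^{(N)}(\eta-\cdot)\|_{(y)}\le C^{N+1}(1+|\eta|^{1/2})(\omega+|\eta|^{1/2})^N.
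\]
Insert this in Taylor's formula for the last integral in \eqref{Fdef}, where $|\eta|\le\epsilon|\xi|$. For $1\le N\le\epsilon^{-3}$ we obtain
\[
\Big\|F-\sum_{j<N}F_j\epsilon^j\Big\|_{(y)}\le(C\epsilon)^N\big(\omega+(\epsilon N)^{1/2}\big)^N\le(2C\epsilon\omega)^N.
\]
Now apply \eqref{A3} to the map \eqref{ball}, with $\kappa=1/(C'\omega)$ and $C'$ large. If $\epsilon\omega$ is sufficiently small, the left side of \eqref{rem} is at most $\epsilon z_0(C\epsilon\omega)^N$. Since $z_0\le\omega$ and $\epsilon\omega\le C((x_+/t)^{1/2}+(N/t)^{1/3})$, this proves $(b)$.

\section{Proof of Theorem \ref{th2}}\label{pf2}
Let $\gamma$ consist of the rays $\arg k=5\pi/6$ and $\arg k=\pi/6$, oriented from left to right. Consider the following condition on a $\C^2$-valued function $\br$, for some small $\delta>0$:
\begin{equation}\label{H}
\begin{gathered}
\br\text{ is holomorphic, with }|\br(k)|\le Ce^{8t_1|k|^3},\text{ in}\\
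\mathcal D=\{|k|<\delta\}\cup\{|\arg k-\tfrac\pi6|<\delta\}\cup\{|\arg k-\tfrac{5\pi}6|<\delta\}.
\end{gathered}
\end{equation}
Under \eqref{H}, define $F_j$ by \eqref{Fj} and put, for $t>t_1$,
\begin{equation}\label{fB}
f^B(x,t)=\epsilon F^B(y,\epsilon)=-\frac1\pi\int_\gamma\br(k)e^{-2i\theta}dk.
\end{equation}

\subsection{Summation of the series}
\begin{lemma}\label{linear}
Assume \eqref{H}. Then $F^B$ is an $\X_M$-valued holomorphic function of $t$ near $(t_1,\infty)$, and it is the Borel sum of $\sum F_j\epsilon^j$. If $d<\infty$ and $A'>A$, then for all $N\ge1$ and small $\epsilon>0$,
\begin{equation}\label{sharp}
\Big\|F^B-\sum_{j<N}F_j\epsilon^j\Big\|\le C(A'N^{1/3}\epsilon)^N.
\end{equation}
\end{lemma}
\begin{proof}
Deform $\gamma$ so that it passes slightly above the origin. For $t$ near a point of $(t_1,\infty)$, we then have $\im(k/\epsilon)\ge c>0$ on $\gamma$, and $|e^{8ik^3t}|=e^{-8|k|^3\re t}$ on its infinite parts. This gives the first assertion.

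Next let $|\arg\epsilon|<\pi/6+\delta/4$. Choose
\[
\varphi_1\in[\tfrac\delta4,\tfrac\pi3-\tfrac\delta4],\qquad\varphi_2\in[\tfrac{2\pi}3+\tfrac\delta4,\pi-\tfrac\delta4]
\]
so that $\varphi_1+\arg\epsilon$ and $\varphi_2+\arg\epsilon$ lie within $\delta/2$ of $\pi/6$ and $5\pi/6$, respectively. Take the first integral in \eqref{Fdef} along the rays $i+e^{i\varphi_2}\R_+$ and $i+e^{i\varphi_1}\R_+$. For small $|\epsilon|$, the point $\epsilon z/2$ stays in $\mathcal D$. By Cauchy's theorem, the result is independent of the angles and continues $F^B$ holomorphically.

For $0<d'<d$ and $k\in\mathcal D$, considering $|k|\le d'$ and $|k|\ge d'$ separately gives
\begin{equation}\label{taylor}
\Big|\br(k)-\sum_{j<N}\br_jk^j\Big|\le C|k/d'|^Ne^{8t_1|k|^3},
\end{equation}
with $C$ independent of $N$. On the contour, $y\im z\le y+M|z|$ for $y\le M$. Hence the left side of \eqref{sharp} is at most
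\[
C\Big(\frac{|\epsilon|}{2d'}\Big)^N\int|z|^Ne^{-\frac13\im z^3+M|z|+t_1|\epsilon z|^3}|dz|.
\]
Since $\im z^3\ge c|z|^3-C$, this proves \eqref{watson} and hence summability. For $\epsilon>0$, take $\varphi_1=\pi/6$ and $\varphi_2=5\pi/6$. Then $\im z^3=|z|^3+O(|z|^2)$. For any $\lambda>1$ and small $\epsilon$, the integral is at most $C\lambda^N(N/e)^{N/3}$, which gives \eqref{sharp}.
\end{proof}

\begin{proposition}\label{sum}
Let $\br=(r(k),\overline{r(-\bar k)})^T$ satisfy \eqref{H}, and put $u^B=\Phi(f^B)_1$. Then $\hat u$ is Borel summable in every $\X_M$ with sum $u^B$, and conclusions $(a)$--$(c)$ of Theorem \ref{th2} hold with $u^B$ in place of $u$.
\end{proposition}
\begin{proof}
Summability follows from Lemmas \ref{Philemma}, \ref{linear} and \ref{stable}. For $t>t_1$ the function $F^B$ is real, so $\Phi(F^B)$ is holomorphic in $t$ near $(t_1,\infty)$. Lemma \ref{riesz} gives $(a)$.

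For $(b)$, fix $y$ and use instead the contour $\gamma_y$ of Lemma \ref{unif}, with the same angles $\varphi_1,\varphi_2$. If $|\epsilon|z_0\le c$ with $c$ small, then $\epsilon\gamma_y/2\subset\mathcal D$. Lemma \ref{unif} and \eqref{taylor} with $N=1$ give $\|F^B-F_0\|_{(y)}\le C|\epsilon|z_0$. By \eqref{ball}, the Borel sum at $y$ is holomorphic and bounded for $|t|\ge Cz_0^3$ and $|\arg t|<\pi/2+3\delta/4$, with $C$ independent of $y$. By \eqref{inv}, the Laplace integral converges absolutely to $u^B$ for $t>\max(t_1,Cz_0^3)$. This region contains $\{t\ge1/c,\ x\le ct\}$ for small $c$.

For $(c)$, let $N=\lfloor24d^3t\rfloor$, so that $AN^{1/3}\epsilon\to e^{-1/3}$. Take $A<A'<e^{1/3}A$, and apply \eqref{A3} with $\kappa=(A'N^{1/3})^{-1}$, as permitted by Lemma \ref{stable}. By \eqref{sharp}, the error is at most $C(A'N^{1/3}\epsilon)^N$. Letting $A'\downarrow A$ shows that the upper limit in $(c)$ is at most $-8d^3$. On the other hand, at the time $t=N/(24d^3)$ the truncated sum jumps by $u_N(y)t^{-N/3}$, while $u^B$ is continuous. By \eqref{growth}, which depends only on the Taylor series of $r$, the supremum of this jump over $|y|\le M$ is $e^{-8d^3t+o(t)}$ along a subsequence. This gives equality.
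\end{proof}

\begin{proof}[Proof that $(ii)$ implies $(i)$ and $(a)$--$(c)$]
Fix $x\in\R$ and $t>t_1$. The function $(k+i)^2\br e^{-2i\theta}$ is bounded on both edges of the sector $0\le\arg k\le\pi/6$ and has order at most $3$ inside. It is therefore bounded in the sector, by the Phragm\'en--Lindel\"of principle. The same holds for $5\pi/6\le\arg k\le\pi$. So we may rotate the contour in \eqref{fdef} to $\gamma$. Thus $f=f^B$ and $u=u^B$, and Proposition \ref{sum} applies.
\end{proof}

\subsection{Necessity}
\begin{lemma}\label{necessary}
If $\hat u$ is Borel summable in $\X_M$ for some $M\ge0$, then so is $\sum F_j\epsilon^j$. Moreover, $\sum\br_jk^j$ converges near $0$ and continues to a function $\br_a$ satisfying \eqref{H} for some $t_1$.
\end{lemma}
\begin{proof}
The conjugate of $\hat u$ is summable as well, and hence so is $\sum Q_j\epsilon^j$. Applying the local inverse of $\Phi$ and Lemma \ref{stable} gives the first assertion.

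The functionals $g\mapsto g(0)$ and $g\mapsto\int_{-\infty}^0g$ are bounded on $\X_M$. So the series $\sum F_j(0)\epsilon^{j+1}$ and $\sum\epsilon^j\int_{-\infty}^0F_j$ are summable. Let
\[
k_+=\tfrac12e^{i\pi/6}\tau^{1/3},\qquad k_-=\tfrac12e^{5\pi i/6}\tau^{1/3},\qquad\hat\br(k)=\sum\br_jk^j,
\]
so that $8ik_\pm^3=-\tau$. Evaluating \eqref{fB} for monomials, we see that the Borel transforms of these two series are
\[
-\frac{e^{i\pi/6}\hat\br(k_+)-e^{5\pi i/6}\hat\br(k_-)}{6\pi\tau^{2/3}}\qquad\text{and}\qquad\frac{\hat\br(k_+)-\hat\br(k_-)}{6\pi i\tau}.
\]
Solving for $\hat\br(k_\pm)$ shows that both converge for small $\tau$ and continue to a sector around $\tau>0$ with exponential growth. This is \eqref{H}.
\end{proof}

\begin{proof}[Proof that $(i)$ implies $(ii)$]
The Borel sum of $\sum Q_j\epsilon^j$ is $\Phi(F)$ by assumption. It is also $\Phi(F^B)$, where $F^B$ is formed from $\br_a$, by Lemma \ref{necessary} and Proposition \ref{sum}. Lemma \ref{Philemma} gives $F=F^B$. Thus
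\[
\int_\R\br e^{-2i\theta}dk=\int_\gamma\br_ae^{-2i\theta}dk\qquad\text{for all $x\le0$ and all large $t$.}
\]
Taking the Laplace transform in $x$, we find that
\[
\mathcal C_t(k)=\frac1{2\pi i}\int_\R\frac{\br(k')e^{8ik'^3t}}{k'-k}dk'-\frac1{2\pi i}\int_\gamma\frac{\br_a(k')e^{8ik'^3t}}{k'-k}dk'
\]
vanishes for $\im k<0$. By the Plemelj formula, $e^{-8ik^3t}\mathcal C_t$ is a holomorphic extension of $\br$ to the two sectors between $\R$ and $\gamma$, and so does not depend on $t$. The densities are smooth and rapidly decaying, so $\mathcal C_t$ is bounded away from $0$. The extension is therefore $O(e^{C|k|^3})$ at infinity.

Its continuation across $\gamma$ is $\br_a+e^{-8ik^3t}\mathcal C_t$. Hence $e^{-8ik^3t}\mathcal C_t$ is independent of $t$ also above $\gamma$. At a point of the positive imaginary axis, $\mathcal C_t$ stays bounded as $t\to\infty$, while $e^{-8ik^3t}\to0$. So $\mathcal C_t=0$ above $\gamma$, and the extension of $\br$ agrees with $\br_a$ wherever both are defined. This proves $(ii)$ and completes the proof of Theorem \ref{th2}.
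\end{proof}

\section{Proof of Theorem \ref{th3}}\label{th3sec}\label{pf3}
The coefficient in \eqref{sdef} is $O(e^{2|k||x|-\mu|x|^{3/2}})$, so $s$ is entire. For $|x|\ge X=(4|k|/\mu)^2$, this coefficient is $O(e^{-\mu|x|^{3/2}/2})$. Across $[-X,X]$, the transfer matrix of \eqref{sdef} has norm at most $e^{4X|k|}$, because $e^{-ikx\Lambda}\phi$ solves $\psi_x=(-ik\Lambda+\mathsf U)\psi$ and $\mathsf U$ is skew-Hermitian. Hence
\begin{equation}\label{sbound}
\|s(k)\|\le Ce^{8t_1|k|^3},\qquad k\in\C.
\end{equation}

We use the following facts from \cite[Section 6]{HL}, which do not depend on the absence of solitons. For real $k$, there are Jost functions $\Psi_1,\Psi_2$, normalized at $x=-\infty$ and $x=+\infty$, such that $\Psi_je^{-i\theta\Lambda}$ solves the Lax pair of \eqref{ss} and
\[
\Psi_2=\Psi_1e^{-i\theta\Lambda}s\,e^{i\theta\Lambda},\qquad\Psi_j^*\Psi_j=s^*s=I,\qquad\det\Psi_j=\det s=1.
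\]
As $k\to\infty$ in the closed upper half-plane, $s_{33}=1+O(k^{-1})$ and $([\Psi_1]_1,[\Psi_1]_2,[\Psi_2]_3)=I+O(k^{-1})$, where $[\,\cdot\,]_j$ is the $j$th column. Moreover, $u=2i\lim(k\Psi_2)_{13}$. Finally, $s_{13}$ and $s_{23}$ are Schwartz functions on $\R$, and $\br=(s_{13},s_{23})^T/s_{33}$.

At $t=0$, the $\Psi_j$ are entire in $k$. They remain so for $t>0$, since the Lax pair is polynomial in $k$. Choose $\Sigma$ to pass above all zeros of $s_{33}$; this treatment of the zeros goes back to \cite{AKNS,Z}. Define
\[
m=\big([\Psi_1]_1,[\Psi_1]_2,[\Psi_2]_3/s_{33}\big)=\Psi_1\begin{pmatrix}I&\br e^{-2i\theta}\\0&1\end{pmatrix}\quad\text{above }\Sigma.
\]
Put $m=(m^*)^{-1}$ below $\bar\Sigma$, and $m=\Psi_1$ in between. Lemma \ref{marchlemma} applies, so $u=\Phi(f)_1$ with $f$ given by \eqref{fdef}.

\subsection{Divergence and summability}
The identity $s_{13}^*s_{13}+s_{23}^*s_{23}+s_{33}^*s_{33}=1$ shows that the poles of $\br$ are exactly the zeros of $s_{33}$, with the same orders. If there were none, then \eqref{sbound} and Hadamard's theorem would give $s_{33}=e^P$ with $P$ a polynomial. Since $s_{33}\to1$ in the upper half-plane, we would get $s_{33}=1$, then $\br=0$, and then $u=0$. This contradicts $u_0\ne0$. Part $(a)$ now follows from Theorem \ref{th1}$(a)$, applied to any Schwartz function equal to $r$ near $0$.

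If $\hat u$ is summable, then $\br$ has no pole on $\gamma$, by Lemma \ref{necessary}. Conversely, suppose $s_{33}\ne0$ on $\gamma$. Then $|s_{33}|$ is bounded below on $\mathcal D$ for small $\delta$, and \eqref{sbound} gives \eqref{H}. Proposition \ref{sum} then proves $(b)$, and shows that $u^B=\mathsf S\hat u$ for $t>t_1$.

\subsection{The eigenvalues}
Let $t>t_1$. Outside a large disk, the Phragm\'en--Lindel\"of argument of Section \ref{pf2} allows us to rotate the ends of $\Sigma$ onto $\gamma$. The residue theorem gives
\[
f=f^B+f^S,\qquad f^S=2i\sum_{l=1}^L\operatorname*{Res}_{k=k_l}\br e^{-2i\theta}.
\]
If $n=0$, then $u=u^B$ and we are done. If $n\ge1$, then $f^S$ is a nonzero exponential polynomial in $x$. So $u(\cdot,t)\ne u^B(\cdot,t)$, by the injectivity of $\Phi$.

Let $\phi_1,\dots,\phi_n$ be the functions $\sigma^pe^{2ik_l\sigma}$, with $p\ge0$ less than the multiplicity of $k_l$. Put $\mathsf P=(\phi_1I_3,\dots,\phi_nI_3)$. The identity
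\[
\F[f^S](x-\sigma-\sigma')=\mathsf P(\sigma)\mathcal E(x,t)\mathsf P(\sigma')^T
\]
defines a matrix $\mathcal E$ of the stated form. Regard $\mathsf P$ as an operator $\C^{3n}\to L^2$ and $\mathsf P^T$ as its transpose, so that $\HH_x[f]=\HH_x[f^B]+\mathsf P\mathcal E\mathsf P^T$. Let $\mathcal R=(I+\HH_x[f^B])^{-1}$ and
\begin{equation}\label{UGV}
\mathcal U=e_3^T(\mathcal R\mathsf P)(0),\qquad\mathcal G=\mathsf P^T\mathcal R\mathsf P,\qquad\mathcal V=(\mathsf P^T\mathcal R)(0)\,e_1,
\end{equation}
where $(\mathsf P^T\mathcal R)(\sigma)$ denotes the kernel of $\mathsf P^T\mathcal R$. Both $f$ and $f^B$ are real. By \eqref{res}, the matrix $I+\mathcal G\mathcal E$ is therefore invertible, and
\[
(I+\HH_x[f])^{-1}=\mathcal R-\mathcal R\mathsf P\mathcal E(I+\mathcal G\mathcal E)^{-1}\mathsf P^T\mathcal R.
\]
Subtract both sides from $I$ and evaluate the $(3,1)$ entry of the kernels at $(0,0)$. This gives \eqref{trans}.

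It remains to prove that $\mathcal U,\mathcal G,\mathcal V$ are summable. For $\phi=\sigma^pe^{2ik_l\sigma}$, put
\[
\hat\phi(k)=\int_0^\infty e^{2ik\sigma}\phi(\sigma)\,d\sigma=\frac{p!}{(-2i(k+k_l))^{p+1}}.
\]
This is bounded and holomorphic in $\mathcal D$ for small $\delta$. Define $f^\phi$ and $f^{\phi\psi}$ by \eqref{fB}, with $\br$ replaced by $\hat\phi\br$ and $\hat\phi\hat\psi\br$. Since $\mathcal R=I-\HH+\HH\mathcal R\HH$ with $\HH=\HH_x[f^B]$, the block of $\mathcal G$ indexed by $(\phi,\psi)$ equals
\[
I\int_0^\infty\phi\psi\,d\sigma-\F[f^{\phi\psi}](x)+\int_0^\infty\F[f^\phi](x-\sigma)\big(\mathcal R\,\F[f^\psi](x-\cdot)\big)(\sigma)\,d\sigma.
\]
The same formula gives $\mathcal U$ and $\mathcal V$, if $\phi$ or $\psi$ is replaced by the Dirac mass at $0$, whose transform is $1$. After scaling, each entry is thus a constant plus $\epsilon$ times a holomorphic function of four elements of $\X_M$ to which Lemma \ref{linear} applies. By Lemma \ref{stable}, it is a Borel sum. By \eqref{res}, it is holomorphic in $t$ near $(t_1,\infty)$, so Lemma \ref{riesz} applies. This completes the proof of Theorem \ref{th3}.

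\appendix
\section{Formal series}\label{appA}
We use the standard characterization of $3$-summability \cite[Chapters 4--6]{B}. A series $\sum g_j\epsilon^j$ in a Banach space, with $\epsilon=(3t)^{-1/3}$, is Borel summable if and only if there is a holomorphic function $g$ on a sector $\{0<|\epsilon|<\epsilon_0,\ |\arg\epsilon|<\pi/6+\delta\}$ such that
\begin{equation}\label{watson}
\Big\|g(\epsilon)-\sum_{j<N}g_j\epsilon^j\Big\|\le(CN^{1/3}|\epsilon|)^N\qquad\text{for all }N\ge1.
\end{equation}
The function $g$ is then unique and equals the Borel sum. In particular, shifting the powers of $\epsilon$ does not affect summability. If $g$ is holomorphic and bounded for $|t|\ge T$ and $|\arg t|\le\pi/2+\delta'$, then integration along the boundary of this region gives
\begin{equation}\label{inv}
B(\tau)=\frac1{2\pi i}\int e^{t\tau}(g-g_0)\,dt=O(e^{T\tau}),\qquad\tau\to+\infty.
\end{equation}

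In the next two lemmas, $\Psi$ is a holomorphic map between Banach spaces, bounded by $K$ on the ball $\|g-g_0\|<2\varrho$, and $\Psi(\sum g_j\epsilon^j)=\sum G_j\epsilon^j$ as formal series.

\begin{lemma}\label{trunc}
Let $N\ge1$ and $\kappa>0$ satisfy $\zeta:=\sum_{j=1}^N\|g_j\|\kappa^j\le\varrho$. Then
\begin{equation}\label{A2}
\|G_j\|\le K\kappa^{-j}\quad(j\le N),\qquad\|G_N-D\Psi(g_0)g_N\|\le C\zeta^2\kappa^{-N}.
\end{equation}
If $|\epsilon|<\kappa$ and $\|g-g_0\|\le\varrho$, then
\begin{equation}\label{A3}
\Big\|\Psi(g)-\sum_{j<N}G_j\epsilon^j\Big\|\le C\Big\|g-\sum_{j<N}g_j\epsilon^j\Big\|+K\frac{(|\epsilon|/\kappa)^N}{1-|\epsilon|/\kappa}.
\end{equation}
The constant $C$ depends only on $K$ and $\varrho$.
\end{lemma}
\begin{proof}
Let $p_N(\epsilon)=\sum_{j\le N}g_j\epsilon^j$, so that $\|p_N-g_0\|\le\zeta$ for $|\epsilon|\le\kappa$. Apply Cauchy's estimates on this disk to $\Psi(p_N)$ and to
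\[
\Psi(p_N)-\Psi(g_0)-D\Psi(g_0)(p_N-g_0)=O(\zeta^2).
\]
This gives \eqref{A2}. For \eqref{A3}, apply them to $\Psi(p_{N-1})$, and use that $\Psi$ is Lipschitz on the ball of radius $\varrho$.
\end{proof}

\begin{lemma}\label{stable}
If $\limsup\|g_j\|^{1/j}j^{-1/3}<A'<\infty$, then $\kappa=(A'N^{1/3})^{-1}$ satisfies the hypothesis of Lemma \ref{trunc} for all large $N$. Consequently $\limsup\|G_j\|^{1/j}j^{-1/3}\le A'$. If $\sum g_j\epsilon^j$ is Borel summable with sum $g$, then $\sum G_j\epsilon^j$ is Borel summable with sum $\Psi(g)$.
\end{lemma}
\begin{proof}
For some $\lambda<1$ we have $\zeta\le C\sum_{j=1}^N\lambda^j(j/N)^{j/3}$, which tends to $0$ by dominated convergence. This and \eqref{A2} prove the first two assertions.

For the last, choose $A'$ so large that $\kappa$ is admissible for every $N\ge1$, and shrink $\epsilon_0$ so that $\|g-g_0\|\le\varrho$. If $|\epsilon|\le\kappa/2$, then \eqref{watson} for $\Psi(g)$ follows from \eqref{A3}. If $|\epsilon|>\kappa/2$, then the left side of \eqref{A3} is at most $3K(2|\epsilon|/\kappa)^N$, by \eqref{A2}.
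\end{proof}

\begin{lemma}\label{riesz}
Suppose the Borel sum $g$ of $\hat g$, as a function of time, continues holomorphically to a neighborhood of $[t,\infty)$. Then $\mathsf S\hat g(t)=g(t)$.
\end{lemma}
\begin{proof}
We may assume $g_0=0$. Let $\mathcal L_R$ be the Hankel loop formed by the circle $|w|=R$ and the two sides of $(-\infty,-R]$. Then
\[
\frac1{\Gamma(1+\eta\tau)}=\frac1{2\pi i}\int_{\mathcal L_R}e^ww^{-1-\eta\tau}dw.
\]
If $R$ is large, depending on $\eta$, Fubini's theorem gives
\[
\int_0^\infty\frac{e^{-t\tau}B(\tau)}{\Gamma(1+\eta\tau)}d\tau=\frac1{2\pi i}\int_{\mathcal L_R}e^wg(t+\eta\log w)\frac{dw}w.
\]
For small $\eta$, the function $g$ is holomorphic and bounded near the half-strip $\{\re t'\ge t,\ |\im t'|\le\pi\eta\}$. We may therefore shrink $R$ to $1$. The right side then tends to $g(t)$, by dominated convergence.
\end{proof}

\section{Airy integrals}\label{appB}
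\begin{lemma}\label{airy}
Let $J$ be a compact interval of positive length with right endpoint $M$. Put $h_j(y)=\Ai^{(j)}(-y)$ and $\ell_j=\int_0^\infty s^je^{-s^3/3+Ms/2}ds$. As $j\to\infty$, we have $\ell_j^{1/j}\sim(j/e)^{1/3}$ and
\[
c\,\ell_j\le\sup_J|h_j|\le\|h_j\|\le C\ell_j,\qquad\|h_j\|_{L^1(-\infty,M)}+\|h_j\|_{L^2(-\infty,M)}=o(\ell_j).
\]
\end{lemma}
\begin{proof}
Let $\nu_j$ be the probability measure $\ell_j^{-1}s^je^{-s^3/3+Ms/2}ds$. Integrating along $\gamma$ in the Airy integral gives
\[
h_j(y)=\frac{\ell_j}\pi\int_0^\infty e^{-s(M-y)/2}\cos\Big(\frac\pi6+\frac{2\pi j}3-\frac{\sqrt3}2sy\Big)d\nu_j(s).
\]
Laplace's method gives the asymptotics of $\ell_j$. It also shows that $\nu_j$ concentrates at $s=j^{1/3}+O(j^{-1/6})$, and that $\int s^{-p}d\nu_j\to0$ for $p>0$. As a function of $y\le M$, the factor $e^{-s(M-y)/2}$ has $\X_M$-norm at most $C(1+s^{-2})$, $L^1$-norm $2/s$, and $L^2$-norm $s^{-1/2}$. This yields the upper bounds.

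At $y=M-\eta j^{-1/3}$, the integral equals $e^{-\eta/2}\cos(\vartheta_j+\frac{\sqrt3}2\eta)+o(1)$, uniformly for $\eta\in[0,2\pi]$, with $\vartheta_j$ independent of $\eta$. Choosing $\eta$ so that the cosine is $\pm1$ gives the lower bound.
\end{proof}

\begin{lemma}\label{unif}
Let $y\in\R$ and $z_0=\max(1,y)^{1/2}$. Let $\gamma_y$ consist of $[-z_0,z_0]$ and the rays $-z_0+e^{i\varphi_2}\R_+$ and $z_0+e^{i\varphi_1}\R_+$, where $\varphi_1$ and $\pi-\varphi_2$ lie in a fixed compact subset of $(0,\pi/3)$. There are $c_0,C>0$, independent of $y$ and $N\ge0$, with the following property. If $|\chi(z)|\le|z|^Ne^{c_0|z/z_0|^3}$ on $\gamma_y$, then
\[
g(y')=\int_{\gamma_y}\chi(z)e^{i(z^3/3-y'z)}dz\qquad\text{satisfies}\qquad\|g\|_{(y)}\le C^{N+1}(z_0+N^{1/3})^N.
\]
\end{lemma}
\begin{proof}
The contribution of the segment is the Fourier transform of a function bounded by $Cz_0^N$ and supported in $[-z_0,z_0]$. By Plancherel's theorem, each of the three terms in \eqref{ynorm} is then $O(z_0^N)$.

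For $z=z_0+se^{i\varphi_1}$,
\[
\im(z^3/3-yz)=(z_0^2-y)s\sin\varphi_1+z_0s^2\sin2\varphi_1+\tfrac13s^3\sin3\varphi_1\ge cs^3.
\]
Also $|z/z_0|\le1+s$. So, for small $c_0$, the contribution of this ray to $g(y-\sigma)$ is at most
\[
C\int_0^\infty(z_0+s)^Ne^{-cs^3/2-\sigma s\sin\varphi_1}ds\le\frac{C^{N+1}(z_0+N^{1/3})^N}{1+\sigma}.
\]
The other ray is symmetric. The function $(1+\sigma)^{-1}$ is bounded and square integrable, and the kernel $(\sigma+\sigma')^{-1}$ defines a bounded operator on $L^2(\R_+)$ by Hilbert's inequality. The lemma follows.
\end{proof}

\end{document}
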